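\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}
\newtheorem{design}{Design}
\def\qed{\hfill \mbox{\rule{0.5em}{0.5em}}}
\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\CA}{{\cal A}}
\newcommand{\CC}{{\cal C}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CU}{{\cal U}}
\newcommand{\Var}{{\rm Var}}

\begin{document}

\title{{\bf Efficient Mantel-Haenszel Estimation under Cohort Sampling:
Information bounds, and a closed form estimator that attains them}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a time dependent exposure is measured only on sampled risk sets, neither the Mantel-Haenszel estimator nor partial likelihood is in general efficient. We compute the semiparametric information bound for the rate ratio, explicitly and at every value of the ratio. The exposure may have any finite number of levels, and the designs include simple random sampling, matching and counter matching. There are two bounds, according to whether subjects can be linked from one risk set to another. Each is attained by a closed form estimator of Mantel-Haenszel type.
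\end{abstract}

\section{Introduction}
\label{intro}

The estimator of Mantel and Haenszel (1959) owes its place in epidemiology to its form: it is a ratio of two sums of cross products. Goldstein and Langholz (2006), henceforth GL, extended it to time dependent exposures with several levels and to the risk set sampling designs of Borgan, Goldstein and Langholz (1995). They proved it consistent and asymptotically normal, and showed that for a binary exposure having no effect on failure its asymptotic variance is that of the maximum partial likelihood estimator (MPLE). At other rate ratios it generally loses efficiency.

Under sampling the MPLE can itself be improved. Efficient methods are known when the whole exposure history of each sampled subject is available, as it is for time fixed exposures; see Robins, Rotnitzky and Zhao (1994), Chen (2001), and Scheike and Juul (2004). They do not apply to the data considered here, in which a subject's exposure is known only at the moments when that subject is sampled. For such data and simple random sampling, Chen (2004) improved on the MPLE away from the null by pooling the controls of neighboring risk sets, and left open whether the resulting estimator is semiparametrically efficient. Liu, Lu and Tseng (2010) obtained gains from auxiliary covariates. In the other direction, Goldstein and Zhang (2009) computed an information bound for simple random sampling in a highly stratified cohort, at the null and without censoring.

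We find the information bound at every rate ratio, allowing censoring and stratified designs, and attain it without giving up the Mantel-Haenszel form. The answer depends on what is recorded. The estimator of GL, the MPLE and Chen's estimator all use {\em unlinked data}: the sizes of the sampling strata, and the strata and exposures in each sampled set, without the identities of the subjects. For an i.i.d.\ cohort, Theorem \ref{unlinked} shows that the information in these data is an explicit integral $I_\CC$. For exposures with finitely many levels, and under our conditions, this answers Chen's question affirmatively. With identities kept, earlier measurements help to predict present exposure. Theorem \ref{linked} shows that the information in these {\em linked data} is a larger integral $I_\CH$ of the same form. For the three designs below and true rate ratio $\phi_0$, the asymptotic variances satisfy
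\begin{equation}
\label{chain}
\sigma^2_{\rm GL}\ \ge\ \sigma^2_{\rm MPLE}\ \ge\ \phi_0^2/I_\CC\ >\ \phi_0^2/I_\CH ,
\end{equation}
and the middle inequality is strict whenever $\phi_0\ne1$. Theorem \ref{normal} shows that our estimator attains each of the last two values.

Let $n$ subjects be followed over a finite interval $[0,\tau]$. Subject $i$ has at risk indicator $Y_i(t)$, exposure $Z_i(t)$ with possible values $0=\alpha_0<\cdots<\alpha_\eta$, and failure intensity
\begin{equation}
\label{cox}
Y_i(t)\lambda_0(t)\phi_0^{Z_i(t)} ,
\end{equation}
with $\lambda_0$ unknown. We write $\lambda_k(t)=\lambda_0(t)\phi_0^{\alpha_k}$. Each subject at risk belongs to a known sampling stratum $C_i(t)$ in a finite set $\CC$, and $n_l(t)$ is the size of stratum $l$.

At a failure the exposure of the case is measured, and a bounded number of controls are then drawn one at a time. At each step a rule either stops or names a stratum. In the second event a member of that stratum not yet in the sampled set is chosen uniformly and measured. The rule may be randomized and may use anything observed so far. The main instances are the following.

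\begin{design}
Simple Random Sampling. The controls are $m-1\ge1$ subjects drawn at random from the others at risk.
\end{design}

\begin{design}
Matching. A case in stratum $l$ receives $m_l-1\ge1$ controls from stratum $l$.
\end{design}

\begin{design}
Counter Matching. There are at least two strata, and controls are drawn so that the sampled set, case included, has $m_l\ge1$ members in each stratum $l$.
\end{design}

One set of formulas gives both the bounds and the weights of the estimator. Suppose we are given a finite measure $x$ on a set of classes $g$, an exposure distribution $(f_{gk})_k$ and a control sampling rate $\mu_g>0$ for each class, and failure rates $\lambda_k>0$. With a dot denoting summation over an index, put
\begin{equation}
\label{weights}
\begin{gathered}
w_{gk}=\frac{f_{gk}\lambda_k}{\lambda_k+\mu_g},\quad
\bar\alpha_g=\frac{\sum_kw_{gk}\alpha_k}{w_{g\cdot}},\quad
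\omega_g=\frac{\mu_gw_{g\cdot}}{1-w_{g\cdot}},\quad
a=\frac{\int\omega_g\bar\alpha_g\,x(dg)}{\int\omega_g\,x(dg)},\\
\kappa_g=\omega_g(\bar\alpha_g-a),\quad
u_{gk}=\frac{\mu_g(\alpha_k-a)+\kappa_g}{\lambda_k+\mu_g},\quad
b_{gk}=\alpha_k-a-u_{gk},
\end{gathered}
\end{equation}
and
\begin{equation}
\label{J}
J=\int\Big\{\mu_g\sum_kw_{gk}(\alpha_k-\bar\alpha_g)^2+\omega_g(\bar\alpha_g-a)^2\Big\}\,x(dg).
\end{equation}
The two terms are the information within and between classes. The bounds are $\int_0^\tau J(t)dt$, with the classes taken to be the strata for $I_\CC$ and the observed individual histories for $I_\CH$.

To define the estimator, divide those at risk into finitely many classes, each contained in one stratum; our two choices are given in Section \ref{model}. Cut $[0,\tau]$ into $\lceil n^{1/3}\rceil$ equal intervals $\Delta$. In each interval retain only the classes having at least $n/\log^2n$ members at its left endpoint. Let $D_{gk}$ and $M_{gk}$ count the cases and the controls of that interval who, when sampled, were in class $g$ and had exposure $\alpha_k$. Let $T_g$ be the sum, over the failure times in the interval, of the size of class $g$ divided by $n$. Set
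$$
\hat f_{gk}=M_{gk}/M_{g\cdot},\qquad \hat T_{gk}=T_g\hat f_{gk},\qquad \hat\mu_g=M_{g\cdot}/T_g .
$$
A preliminary estimate is
\begin{equation}
\label{pilot}
\tilde\phi=\left(\frac{R_{kj}}{R_{jk}}\right)^{1/(\alpha_k-\alpha_j)},
\qquad R_{jk}=\sum_\Delta\frac{D_{\cdot j}\hat T_{\cdot k}}{\hat T_{\cdot\cdot}},
\end{equation}
where $j<k$ maximizes $R_{jk}R_{kj}$. Write $s=(g,k)$ for a cell and $\alpha_s=\alpha_k$. In each interval let $\hat\rho=D_{\cdot\cdot}/\sum_s\hat T_s\tilde\phi^{\alpha_s}$, and compute $\hat u_s$ and $\hat J$ from (\ref{weights}) and (\ref{J}) with $(T,\hat f,\hat\mu,\hat\rho\tilde\phi^{\alpha_k})$ in place of $(x,f,\mu,\lambda_k)$. Our estimator is
\begin{equation}
\label{est}
\hat\phi_n=\tilde\phi-\frac{\CU_n(\tilde\phi)}{\CU_n'(\tilde\phi)},
\qquad
\CU_n(\phi)=\sum_\Delta\frac{\sum_{s,s'}(\hat u_s-\hat u_{s'})D_s\hat T_{s'}\phi^{\alpha_{s'}}}{\sum_s\hat T_s\tilde\phi^{\alpha_s}},
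\end{equation}
set to one if undefined. For an exposure with values $0$ and $1$ the function $\CU_n$ is linear and $\hat\phi_n$ is its root, a ratio of two sums of cross products. If there is also just one class, then
$$
\hat\phi_n=\frac{\sum_\Delta c_\Delta D_1M_0}{\sum_\Delta c_\Delta D_0M_1},
\qquad c_\Delta=\frac{\hat u_1-\hat u_0}{M_0+\tilde\phi M_1}.
$$

Pooling over windows of length $n^{-1/3}$, and the weights for a single class, are due to Chen (2004). Formula (\ref{weights}) is a continuous time analog of the efficient score for two phase case-control studies, for which see Scott and Wild (1997) and Breslow, McNeney and Wellner (2003). The single Newton step is the classical device of Le Cam.

Our assumptions on the cohort and design are narrower than those under which GL prove normality. The model for Theorem \ref{linked} requires, as GL do, that selection as a control leave (\ref{cox}) unchanged, but it allows a measurement to influence the subject's later exposure. We do not determine the bound for linked data when such influence is known to be absent. The variance $\phi_0^2/I_\CH$ is still attained there, but may not be the smallest possible.

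Section \ref{model} sets out the model and Section \ref{asymptotics} gives the limit distribution of $\hat\phi_n$. Section \ref{bounds} proves the two lower bounds. Section \ref{examples} treats the three designs and proves (\ref{chain}).

\section{The Counting Process Model and the Observed Data}
\label{model}

Subject $i$ has an observable state $V_i(t)$ in a finite set, which determines $Y_i(t)$ and $C_i(t)$ and may carry auxiliary information. Paths are left continuous. Failure moves $V_i$ to an absorbing state, not at risk, and leaves $Z_i$ unchanged. Any other jump of $(V_i,Z_i)$ is called a transition.

The {\em full record} $F_i(t)$ lists the initial value of $(V_i,Z_i)$ and the transitions, failure and selections as a control before $t$. The {\em observed record} $H_i(t)$ omits everything about $Z_i$ except its measured values. It is a finite list of times and marks, which changes only when an observed event happens to $i$. The linked data consist of all the observed records and the course of the sampling. The filtration $\CF_t$ is generated by these and the full records. The letters $c$ and $K$ denote positive constants.

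\begin{condition}
\label{dyn}
The function $\lambda_0$ is bounded away from zero and infinity, and the pairs $(V_i(0),Z_i(0))$ are i.i.d. With respect to $\CF_t$, subject $i$ fails with intensity (\ref{cox}) and makes a transition to $(v,\alpha_k)$ with intensity $q_{vk}(t,F_i(t))$, for bounded measurable functions $q_{vk}$. No two failures or transitions are simultaneous.
\end{condition}

No Markov property is assumed, and censoring may depend on unobserved exposure. Let $\rho(t)=n/\sum_iY_i(t)\phi_0^{Z_i(t)}$, so that failures occur at total rate $n\lambda_0/\rho$. Write $E_t$ for expectation given $\CF_{t-}$ and that some failure occurs at $t$, and put
$$
\nu_l(t)=\frac{n}{n_l(t)}E_t(\mbox{number of controls from stratum $l$}),
\qquad \mu_{n,l}(t)=\frac{\lambda_0(t)\nu_l(t)}{\rho(t)} .
$$

\begin{condition}
\label{stab}
With probability tending to one, for all $l$ and all $|t-t'|\le\tau n^{-1/3}$,
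$$
n_l(t)\ge cn,\qquad \nu_l(t)\ge c,\qquad |\nu_l(t)-\nu_l(t')|\le Kn^{-1/3}.
$$
There are nonrandom functions $\mu_l$ with $\mu_{n,l}(t)\to_p\mu_l(t)$ for each $t$.
\end{condition}

\begin{condition}
\label{nondeg}
At least two exposure levels have positive probability among those at risk at time zero.
\end{condition}

Bounds below are asserted on the event in Condition \ref{stab}, and martingales are stopped when it fails wherever this is needed. The symbol $\sum_t$ denotes a sum over failure times. For bounded terms $\chi_t$ depending on the past and on the sampled set, a variance calculation gives
\begin{equation}
\label{comp}
n^{-1}\sum_t\chi_t=\int_0^\tau\frac{\lambda_0(t)}{\rho(t)}E_t\chi_t\,dt+O_p(n^{-1/2}).
\end{equation}
We also use Rebolledo's theorem (Andersen et al.\ (1993), Theorem II.5.1). Martingales started at zero, with jumps $O(n^{-1/2})$, converge to a Gaussian martingale if their predictable or their optional variations converge in probability at each time to a continuous nonrandom function.

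We first describe all the laws that the linked data can have. Call a measurable family $f(t,h)$ of distributions on the exposure levels {\em admissible} if it has two properties. For each record $h$ it is absolutely continuous in $t$ after the last event of $h$, with time derivative $\dot f_k\ge-Kf_k$. If that event is a measurement, it starts from the point mass at the measured level. As $\sum_k\dot f_k=0$, the derivatives are then bounded.

\begin{lemma}
\label{filter}
(i) Under Condition \ref{dyn} there is an admissible $f$, depending neither on $n$ nor on the rule, such that given the linked data before $t$ the exposures $Z_i(t)$ are independent with distributions $f(t,H_i(t))$. This remains true, at each stage of sampling at $t$, of the subjects not yet measured. Given the linked data, $V_i$ makes a transition to $v$ with a bounded intensity $\gamma_v(t,H_i(t))$, and $i$ fails at level $k$ with intensity $Y_i\lambda_kf_k(t,H_i(t))$.

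(ii) Conversely, for any $\phi_0$, $\lambda_0$ and law of $V(0)$, every bounded $\gamma$ and admissible $f$ arise in this way.
\end{lemma}

\pf (i) The likelihood of the complete history has one factor for each subject. It is made up of the initial probability, the intensities at that subject's jumps, and the exponential of minus the integrated total intensity. The remaining factor, for the selections, is a function of the linked data alone. Integrate the factor of one subject over the full records that agree with $h$ and have exposure $\alpha_k$ at $t$, and call the result $L_k(t,h)$. Bayes' formula gives the independence, with $f_k=L_k/L_\cdot$, and the observed intensities are the conditional means of the original ones.

Between observed events $\dot L_k$ is a nonnegative inflow less an outflow of at most $KL_k$, and $\dot L_\cdot\le0$. Hence $\dot f_k\ge-Kf_k$. Records with $L_\cdot=0$ do not occur, and for them we take $f$ to be a suitable constant.

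(ii) Given $V(0)$, draw $Z(0)$ from $f$. Let $V$ make transitions at the rates $\gamma_v(t,h)$, and at each of them redraw $Z$ from $f$ evaluated at the new record. In addition let $Z$ jump to level $k$ at rate
$$
\psi_k=Kf_k+\dot f_k+Yf_k\Big(\lambda_k-\sum_jf_j\lambda_j\Big).
$$
These rates are bounded, sum to $K$, and are nonnegative when $K$ is large. Between observed events the conditional distribution $f^*$ of $Z(t)$ solves
$$
\dot f^*_k=\psi_k-Kf_k^*-Yf_k^*\Big(\lambda_k-\sum_jf_j^*\lambda_j\Big).
$$
It agrees with $f$ at time zero and just after each observed event, and $f$ solves the same equation. By uniqueness $f^*=f$. \qed

\medskip
When $f$ and $\gamma$ are functions of $t$ and the current value of $V$ only, the same construction can be run without measurements. It gives a Markov process $(V,Z)$ in which $f$ is the distribution of $Z(t)$ given the past of $V$.

By a {\em generic subject}, written without a subscript, we mean one who evolves as in Condition \ref{dyn} and is selected as a control at rate $Y(t)\mu_{C(t)}(t)$. By the same factorization, $Z(t)$ has distribution $f(t,H(t))$ given $H(t)$. For functions $u_k(t,h)$ and $b_k(t,h)$, write $u_i$ and $b_i$ for their values at the record and exposure of subject $i$, and define
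\begin{equation}
\label{zeta}
\begin{gathered}
\zeta_t=u_{\rm case}-\sum_{{\rm controls}\ j}b_j,\\
\langle(u,b),(u',b')\rangle=\int_0^\tau E\big[Y(\lambda_0\phi_0^Zuu'+\mu_Cbb')\big]dt .
\end{gathered}
\end{equation}

\begin{lemma}
\label{lln}
Let Conditions \ref{dyn} and \ref{stab} hold, and let $\psi,u,b$ be bounded and measurable. For each $t$,
\begin{gather}
\label{lln1}
n^{-1}\sum_i\psi(H_i(t),Z_i(t))\to_pE\psi(H(t),Z(t)),\\
\label{mean}
\frac{n\lambda_0}{\rho}E_t\zeta_t=\sum_iY_i\big(\lambda_0\phi_0^{Z_i}u_i-\mu_{n,C_i}b_i\big)+O(1).
\end{gather}
If $E[Yb\,{\bf 1}(C=l)]=0$ for all $l$ and $t$, then both $n^{-1}\sum_t\zeta_t^2$ and $n^{-1}\sum_t(u_{\rm case}^2+\sum_jb_j^2)$ converge in probability to $\|(u,b)\|^2$, and likewise over subintervals.
\end{lemma}

\pf A draw from stratum $l$ picks a given member with probability $1/n_l+O(n^{-2})$, unless that member is already in the set, an event of probability $O(1/n)$. So the member becomes a control with probability $\nu_l/n+O(n^{-2})$, which gives (\ref{mean}). Two given subjects are both in the set with probability $O(n^{-2})$.

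It follows that the intensities of the events in the full records of two given subjects differ from those of two independent generic subjects with the same past by at most $K(\max_l|\mu_{n,l}-\mu_l|+1/n)$. Couple the two pairs by thinning. The probability that they ever separate is at most the expected integral of this difference plus $o(1)$, and so tends to zero uniformly over pairs. The mean of the left side of (\ref{lln1}) therefore converges to the right side, and its variance tends to zero.

In the last claim, the average of $b_i$ over each stratum tends to zero by (\ref{lln1}). So does the conditional mean of $b_j$ at each draw, given the case and the earlier draws. The cross terms in $E_t\zeta_t^2$ thus vanish in the limit. Now apply (\ref{comp}), (\ref{mean}) and (\ref{lln1}) to the squares. \qed

\medskip
We consider two choices of classes, denoted by $\CA$. For $\CA=\CC$ the classes are the strata. For $\CA=\CH$ they form nested finite partitions of the observed records of subjects at risk. These partitions refine the strata, generate the Borel $\sigma$-field, and have at most $\log n$ classes for large $n$. For instance, classify by the initial and current states and the last $r$ events, with times rounded down to multiples of $2^{-r}\tau$, and let $r$ grow slowly.

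The corresponding population quantities at time $t$ are given by (\ref{weights}) and (\ref{J}), with the rates $\lambda_k(t)$ and $\mu_l(t)$. Here $g$ ranges over strata or over records respectively, $x$ is the law of $C(t)$ or of $H(t)$ on $\{Y(t)=1\}$, and $f^\CA$ is the conditional distribution of $Z(t)$ given $g$. From now on $a,\kappa,u,b$ denote these bounded functions of $(t,h)$ and $k$, and
$$
I_\CA=\int_0^\tau J(t)\,dt .
$$

\begin{proposition}
\label{proj}
The quantities (\ref{weights}) satisfy
\begin{equation}
\label{ident}
\sum_kf_{gk}b_{gk}=0,\qquad
\lambda_ku_{gk}-\mu_gb_{gk}=\kappa_g=\sum_jf_{gj}\lambda_ju_{gj},\qquad
\int\kappa_g\,x(dg)=0,
\end{equation}
and $J=\int\sum_kf_{gk}\lambda_ku_{gk}\alpha_k\,x(dg)$. For real $\vartheta$, bounded $a'(t)$, and bounded $b'_k(t,h)$ having conditional mean zero given the class,
\begin{equation}
\label{normaleq}
\langle(u,b),(\vartheta Z-a'-b',b')\rangle=\vartheta I_\CA .
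\end{equation}
In particular $I_\CA=\|(u,b)\|^2$ is the minimum of $\|(Z-a'-b',b')\|^2$, and it is positive under Conditions \ref{dyn}--\ref{nondeg}.
\end{proposition}

\pf We have $b_{gk}=\{\lambda_k(\alpha_k-a)-\kappa_g\}/(\lambda_k+\mu_g)$ and $\sum_kf_{gk}/(\lambda_k+\mu_g)=(1-w_{g\cdot})/\mu_g$, from which (\ref{ident}) follows. By (\ref{ident}) we may replace $\alpha_k$ by $\alpha_k-a$ in the expression claimed for $J$. It then reduces to (\ref{J}), because $(\mu_g+\omega_g)w_{g\cdot}=\omega_g$.

The integrand on the left of (\ref{normaleq}) is $\vartheta J-a'E[Y\kappa]-E[Y\kappa b']=\vartheta J$. The minimum property follows by the Cauchy-Schwarz inequality. Finally, $I_\CA=0$ would force $Z(t)=a(t)$ on $\{Y(t)=1\}$ for almost all $t$. This contradicts Condition \ref{nondeg}, as the intensities are bounded. \qed

\section{Asymptotics of $\hat\phi_n$}
\label{asymptotics}

We begin with the table of a single interval $\Delta$, containing $N$ failures. Let $r_s=\phi_0^{\alpha_s}$, let $nx_s(t)$ be the number at risk in cell $s$, and let $\nu_g=\nu_l$ for the stratum $l$ containing $g$. A superscript $\circ$ marks a value at the left endpoint, with $f^\circ_{gk}=x^\circ_{gk}/x^\circ_{g\cdot}$. A bar marks an average over the failure times in $\Delta$. Let $\xi_s$ and $\xi'_s$ be $D_s$ and $M_s$ with the contribution of each failure centered at its $E_t$ expectation, and put
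$$
\delta_s=D_s-\bar\rho\,r_s\hat T_s,\qquad
\varepsilon=n^{-1/3}+n^{-2/3}\sum_s(|\xi_s|+|\xi_s'|).
$$
The symbol $\ell_n$ stands for a power of $\log n$, not always the same.

\begin{lemma}
\label{table}
Under Conditions \ref{dyn} and \ref{stab}, $\sum_\Delta\varepsilon^2=O_p(\ell_nn^{-1/3})$. With probability tending to one, in all intervals and retained cells,
\begin{equation}
\label{first}
|T_g/N-x^\circ_{g\cdot}|+|\hat f_{gk}-f^\circ_{gk}|+|\hat\mu_g-\nu_g^\circ|
+|D_s/N-\rho^\circ r_sx_s^\circ|+|\delta_s|/N\le\ell_n\varepsilon .
\end{equation}
If the $v_s$ are bounded and determined by the history at the left endpoint, and $|\hat v_s-v_s|\le\ell_n\varepsilon$, then
\begin{equation}
\label{linear}
\sum_\Delta\sum_s\hat v_s\delta_s=\sum_\Delta\sum_s(v_s\xi_s-v_s'\xi_s')+o_p(\sqrt n)=O_p(\sqrt n),
\end{equation}
where $v'_{gk}=(\rho^\circ/\nu_g^\circ)(r_kv_{gk}-\sum_jf^\circ_{gj}r_jv_{gj})$.
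\end{lemma}

\pf The variables $\xi_s$ and $\xi_s'$ are martingale increments with variance $O(n^{2/3})$. Hence $E\varepsilon^2\le\ell_nn^{-2/3}$, which is the first claim. In particular $\ell_n\max_\Delta\varepsilon\to_p0$.

By Chebyshev's inequality, outside an event of probability $o(1)$ every interval has $cn^{2/3}\le N\le Kn^{2/3}$ and at most $Kn^{2/3}$ transitions. A subject changes cell only at one of its own events. So $x_s$, $\rho$ and $\nu_g$ vary by $O(n^{-1/3})$ over an interval, and with $T_s=N\bar x_s$,
$$
\sum_{t\in\Delta}\rho(t)x_s(t)-\bar\rho\,T_s=\sum_{t\in\Delta}(\rho(t)-\bar\rho)(x_s(t)-\bar x_s)=O(1).
$$
The same holds with $\nu_g$ for $\rho$. At a failure, the expected numbers of cases and of controls in cell $s$ are $\rho r_sx_s$ and $\nu_gx_s+O(1/n)$. Therefore
$$
D_s=\bar\rho\,r_sT_s+\xi_s+O(1),\qquad M_s=\bar\nu_gT_s+\xi_s'+O(1).
$$
In a retained class $T_g$ and $M_{g\cdot}$ are then at least $N/\ell_n$, and (\ref{first}) follows. Moreover
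$$
\hat T_{gk}-T_{gk}=\frac{T_g}{M_{g\cdot}}\Big(\xi'_{gk}-\frac{T_{gk}}{T_g}\xi'_{g\cdot}+O(1)\Big),
$$
so that, as $n^{2/3}\varepsilon^2\ge1$,
$$
\delta_{gk}=\xi_{gk}-\frac{\rho^\circ r_k}{\nu_g^\circ}(\xi'_{gk}-f^\circ_{gk}\xi'_{g\cdot})+O(\ell_nn^{2/3}\varepsilon^2).
$$
Replacing $\hat v_s$ by $v_s$ causes an error of the same order as this remainder. Summed over cells and intervals the errors are $O_p(\ell_nn^{1/3})$. What is left is a martingale with bounded jumps, at failure times only, and so is $O_p(\sqrt n)$. \qed

\medskip
With $\zeta_t$ formed from the population $u$ and $b$, let $W_n=\sum_t(\zeta_t-E_t\zeta_t)$.

\begin{theorem}
\label{normal}
Let Conditions \ref{dyn}--\ref{nondeg} hold, and let $\CA$ be $\CC$ or $\CH$. Then for every $\phi_0\in(0,\infty)$,
$$
\sqrt n(\hat\phi_n-\phi_0)=\frac{\phi_0}{I_\CA}\frac{W_n}{\sqrt n}+o_p(1)\to_d{\cal N}(0,\phi_0^2/I_\CA).
$$
The variance is consistently estimated by $n\hat\phi_n^2/\sum_\Delta\hat J$.
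\end{theorem}

\pf Let $p_k(t)=P(Y(t)=1,Z(t)=\alpha_k)$. The discarded classes hold a fraction $o(1)$ of the cohort, so (\ref{first}), (\ref{comp}) and (\ref{lln1}) give
$$
n^{-1}R_{jk}\to_pr_j\int_0^\tau\lambda_0\,p_jp_k/p_\cdot\,dt .
$$
By Condition \ref{nondeg}, with probability tending to one the pair chosen in (\ref{pilot}) has a positive limit. By (\ref{linear}),
$$
r_jR_{kj}-r_kR_{jk}=\sum_\Delta(r_j\delta_{\cdot k}\hat T_{\cdot j}-r_k\delta_{\cdot j}\hat T_{\cdot k})/\hat T_{\cdot\cdot}=O_p(\sqrt n).
$$
Hence $\tilde\phi-\phi_0=O_p(n^{-1/2})$.

Let $u^\circ,b^\circ,J^\circ$ be computed from $(x^\circ,f^\circ,\nu^\circ,\rho^\circ r)$ on the retained classes, with $u^\circ=b^\circ=0$ elsewhere. Formulas (\ref{weights}) and (\ref{J}) are bounded and Lipschitz as long as the rates and the total mass stay in a compact subset of $(0,\infty)$. By (\ref{first}), therefore, $\hat u-u^\circ$ and $\hat J/N-J^\circ$ are $O(\ell_n\varepsilon)$.

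Substitute $D_s=\delta_s+\bar\rho r_s\hat T_s$ in $\CU_n(\phi_0)$. The second part contributes nothing, since $\hat u_s-\hat u_{s'}$ is antisymmetric. By (\ref{ident}) we have $\sum_s\hat u_s\hat T_s\tilde\phi^{\alpha_s}=0$, so the coefficient of $\delta_s$ is $\hat u_s+O(|\tilde\phi-\phi_0|)$. Apply (\ref{linear}) with $v=u^\circ$, for which (\ref{ident}) gives $v'=b^\circ$. With $\zeta_t^\circ$ formed from $u^\circ$ and $b^\circ$, we obtain
\begin{equation}
\label{Ucirc}
\CU_n(\phi_0)=\sum_t(\zeta_t^\circ-E_t\zeta_t^\circ)+o_p(\sqrt n).
\end{equation}

Next fix $t$, and let $g(i)$ be the class of subject $i$ at that time. We claim that, summing over the members of the retained classes,
\begin{equation}
\label{fconv}
n^{-1}\sum_i|f^\circ_{g(i)k}-f_k^\CA(t,H_i(t))|\to_p0 .
\end{equation}
The frequencies $f^\circ$ may be replaced by those at time $t$, at a cost of $\ell_nn^{-1/3}$. For $\CA=\CC$ the claim is then (\ref{lln1}). For $\CA=\CH$, the conditional independence in Lemma \ref{filter} allows us to replace the frequencies by the class averages of $f_k(t,H_i)$, with mean error at most $n^{-1}E\sum_g(nx_{g\cdot})^{1/2}\le(n^{-1}\log n)^{1/2}$. Let $\psi$ be any function constant on the classes of one fixed partition in the sequence. For large $n$ the resulting sum is at most
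$$
2n^{-1}\sum_iY_i|f_k(t,H_i)-\psi(H_i)|\to_p2E\big[Y|f_k(t,H)-\psi(H)|\big].
$$
The limit can be made arbitrarily small because the partitions generate the Borel $\sigma$-field. This proves (\ref{fconv}).

Multiplying all the rates by $\lambda_0(t)/\rho^\circ$ leaves $u^\circ$ and $b^\circ$ unchanged and multiplies $J^\circ$ by the same factor. The new rates converge to $\mu_l(t)$ and $\lambda_k(t)$. The integrals in (\ref{weights}) and (\ref{J}) then converge by (\ref{fconv}) and (\ref{lln1}), and we conclude that
$$
n^{-1}\sum_iY_i(|u_i^\circ-u_i|+|b_i^\circ-b_i|)\to_p0,\qquad \lambda_0(t)J^\circ/\rho(t)\to_pJ(t).
$$
Thus $E_t(\zeta_t^\circ-\zeta_t)^2\to_p0$, and (\ref{Ucirc}) becomes $\CU_n(\phi_0)=W_n+o_p(\sqrt n)$. By (\ref{comp}) we also have $n^{-1}\sum_\Delta\hat J\to_pI_\CA$. From (\ref{mean}) and (\ref{ident}), $E_t\zeta_t\to_p0$. Lemma \ref{lln} and Rebolledo's theorem now give $W_n/\sqrt n\to_d{\cal N}(0,I_\CA)$.

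Finally, by the expression for $J$ in Proposition \ref{proj}, an interval contributes $-\hat J+O(|\sum_s\hat u_sD_s|)$ to $\tilde\phi\,\CU_n'(\tilde\phi)$. By (\ref{first}) and (\ref{ident}) the last sum is $O(\ell_nN\varepsilon)$. Hence $n^{-1}\CU_n'(\tilde\phi)\to_p-I_\CA/\phi_0$. As $\CU_n''=O_p(n)$ near $\phi_0$, Taylor's theorem gives $\hat\phi_n-\phi_0=-\CU_n(\phi_0)/\CU_n'(\tilde\phi)+O_p(1/n)$. \qed

\medskip
For $\CA=\CC$ the proof uses (\ref{lln1}) only for the cell proportions, and its other estimates depend only on the constants in the conditions. The limit law, centered at the current rate ratio, therefore persists along any sequence of laws obeying the same bounds for which the rate ratios, baseline hazards, cell proportions and $\mu_{n,l}$ converge.

\section{Information Bounds}
\label{bounds}

Let $P_{n,d}$ be laws of the data with rate ratios $\phi_{n,d}=\phi_0e^{\vartheta(d)/\sqrt n}$. Here $d$ ranges over a linear space with a semi-inner product, $\vartheta$ is linear, and $P_{n,0}$ is the true law. We say that this family {\em has information} $I>0$ if
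\begin{equation}
\label{lan}
\log\frac{dP_{n,d}}{dP_{n,0}}=X_n(d)-\frac12\|d\|^2+o_p(1),\qquad \inf_{\vartheta(d)=1}\|d\|^2=I,
\end{equation}
where $X_n$ is linear and $X_n(d)\to_d{\cal N}(0,\|d\|^2)$. An estimator $\phi_n^*$ is regular if $\sqrt n(\phi_n^*-\phi_{n,d})$ has the same limit law under every $P_{n,d}$.

Given (\ref{lan}), Theorems 3.11.2 and 3.11.5 of van der Vaart and Wellner (1996) yield two conclusions. The limit law of a regular estimator is the convolution of ${\cal N}(0,\phi_0^2/I)$ with another law. For every estimator, and every symmetric lower semicontinuous loss ${\cal L}\ge0$ that is nondecreasing on $[0,\infty)$,
$$
\sup_{{\cal D}\ {\rm finite}}\ \liminf_{n\to\infty}\ \max_{d\in{\cal D}}E_{n,d}\,{\cal L}\big(\sqrt n(\phi_n^*-\phi_{n,d})\big)\ge E{\cal L}\big({\cal N}(0,\phi_0^2/I)\big).
$$
To show that $\hat\phi_n$ is optimal in both senses, we construct families with information $I_\CH$ and $I_\CC$. First we need an observable version of $W_n$.

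\begin{lemma}
\label{obs}
Let Conditions \ref{dyn}--\ref{nondeg} hold. If $\CA=\CH$, or if $\CA=\CC$ and the paths $(V_i,Z_i)$ are i.i.d., then
$$
S_n:=\sum_t\zeta_t-\int_0^\tau\sum_iY_i\kappa_i\,dt=W_n+o_p(\sqrt n).
$$
\end{lemma}

\pf As $E_t\zeta_t$ is bounded and tends to zero, $\sum_tE_t\zeta_t$ differs from its compensator by $o_p(\sqrt n)$. By (\ref{mean}) and (\ref{ident}) the compensator is
$$
\int_0^\tau\sum_iY_i\kappa_i\,dt+\sum_l\int_0^\tau(\mu_l-\mu_{n,l})\sum_{i:C_i=l}Y_ib_i\,dt+O(1).
$$
The innermost sum has second moment $O(n)$, by Lemma \ref{filter} in the first case and by independence in the second. The Cauchy-Schwarz inequality and Condition \ref{stab} finish the proof. \qed

\begin{theorem}
\label{linked}
Let Conditions \ref{dyn}--\ref{nondeg} hold. There is a family of laws satisfying Condition \ref{dyn}, with the given sampling rule, for which the linked data have information $I_\CH$. The estimator $\hat\phi_n$ with $\CA=\CH$ is regular and attains this bound.
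\end{theorem}

\pf Let $d=(\vartheta,a',b')$, where $a'(t)$ and $b_k'(t,h)$ are bounded and measurable and $b'$ is Lipschitz in $t$ uniformly in $h$. With $\epsilon=n^{-1/2}$, keep $\gamma$ and the law of $V(0)$, and replace $\phi_0$, $\lambda_0$ and $f$ by
$$
\phi_0e^{\epsilon\vartheta},\qquad \lambda_0e^{-\epsilon a'},\qquad
f_k^\epsilon=\frac{f_ke^{-\epsilon b'_k}}{\sum_jf_je^{-\epsilon b_j'}} .
$$
The tilt preserves point masses and changes $\dot f_k/f_k$ by a bounded amount. So $f^\epsilon$ is admissible, and Lemma \ref{filter}(ii) provides a law with these characteristics. For $d=0$ it gives the linked data their true distribution.

Put $\tilde b_k=b_k'-\sum_jf_jb_j'$ and $\tilde u_k=\vartheta\alpha_k-a'-\tilde b_k$. The observed failure intensities are multiplied by $1+\epsilon u_k^\epsilon$ and the exposure probabilities of a control by $1-\epsilon b_k^\epsilon$, where $u^\epsilon=\tilde u+O(\epsilon)$, $b^\epsilon=\tilde b+O(\epsilon)$ and $\sum_kf_kb_k^\epsilon=0$. By Lemma \ref{filter}(i) the log likelihood ratio is
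$$
\sum_t\Big\{\log(1+\epsilon u^\epsilon_{\rm case})+\sum_j\log(1-\epsilon b_j^\epsilon)\Big\}
-\epsilon\int_0^\tau\sum_iY_i\sum_k(\lambda_kf_ku_k^\epsilon)(t,H_i)\,dt .
$$
Expand the logarithms, and call the linear part $\epsilon S_n(u^\epsilon,b^\epsilon)$. For any bounded pair whose second member is centered under $f$, $S_n(\cdot,\cdot)$ is a martingale in the filtration of the linked data, with jumps as in (\ref{zeta}). Its variance is at most $Kn$ times the squared supremum norm of the pair. We may therefore replace $(u^\epsilon,b^\epsilon)$ by $(\tilde u,\tilde b)$. Lemma \ref{lln} gives the limit of the quadratic terms, and the log likelihood ratio is
$$
n^{-1/2}S_n(\tilde u,\tilde b)-\tfrac12\|(\tilde u,\tilde b)\|^2+o_p(1).
$$
By Lemma \ref{lln} and Rebolledo's theorem the statistics $n^{-1/2}S_n(\cdot,\cdot)$ are jointly asymptotically normal, with covariance $\langle\cdot,\cdot\rangle$.

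Proposition \ref{proj} shows that the squared norm is at least $I_\CH$ when $\vartheta=1$. To approach this value take $a'=a$ and $b'(t,h)=\delta^{-1}\int_t^{t+\delta}b(t',h)dt'$, with $b=0$ beyond $\tau$. Each path of $H$ takes finitely many values, so $b'\to b$ almost everywhere along it as $\delta\to0$. Bounded convergence proves (\ref{lan}).

By (\ref{ident}), $S_n=S_n(u,b)$. Its limiting covariance with the log likelihood ratio, after division by $\sqrt n$, is $\vartheta I_\CH$ by (\ref{normaleq}). Regularity follows from Theorem \ref{normal}, Lemma \ref{obs} and Le Cam's third lemma. \qed

\medskip
The only characteristics not varied here are $\gamma$ and the law of $V(0)$. Tilting them too adds to the score a term orthogonal to every $S_n(\cdot,\cdot)$, and changes neither the bound nor the regularity of $\hat\phi_n$.

For unlinked data we work entirely within the i.i.d.\ model. Describe a sampled set by the {\em list} $e=((l_0,k_0),\ldots,(l_j,k_j))$ of the strata and exposure levels of the case and the successive controls. Call a transition that changes $V$ a {\em move}, and let $p_{lk}(t)=P(V(t)=l,Z(t)=\alpha_k)$.

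\begin{condition}
\label{iid}
(i) The $q_{vk}$ do not depend on selections as a control, so the paths are i.i.d. The values of $V$ are the strata and two absorbing states, censored and failed. All $p_{lk}(0)$ are positive, and $\eta\ge1$.

(ii) At each time, the intensity of a move from $l$ to $v$ is either zero for all records or at least $c$ for all records.

(iii) While all cells have size of order $n$, each list $e$ either cannot occur or, given the past and a case in cell $(l_0,k_0)$, has probability
$$
Q_e\big((x_{l\cdot})_{l\in\CC}\big)\prod_{i\ge1}\frac{x_{l_ik_i}}{x_{l_i\cdot}}+O(1/n),
$$
for a positive smooth function $Q_e$. Each stratum supplies a control in some list that can occur.
\end{condition}

Conditions \ref{dyn} and \ref{iid} imply Conditions \ref{stab} and \ref{nondeg}. Indeed, a positive fraction of each cell never jumps, and up to $O(1/n)$ each $\nu_l$ is a positive smooth function of the cell proportions. These converge, and they vary by $O(n^{-1/3})$ over an interval, as in the proof of Lemma \ref{table}.

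Let $e$ now range over both the moves $(l,v)$ and the lists, and let $N_e$ count the events of type $e$. The unlinked data are the initial stratum sizes and the processes $N_e$. They determine all the $n_l(t)$, and hence $\hat\phi_n$ for $\CA=\CC$.

\begin{theorem}
\label{unlinked}
Let Conditions \ref{dyn} and \ref{iid} hold. There is a one parameter family of laws through the true law, satisfying the same conditions, for which the unlinked data have information $I_\CC$. The estimator $\hat\phi_n$ with $\CA=\CC$ is regular and attains this bound.
\end{theorem}

The likelihood of the unlinked data has no product form, because the unobserved cell counts fluctuate on the same scale as the alternatives. We first find the limit experiment for linear statistics. We then show that other statistics add nothing, using the reference measure method of filtering theory (see Br\'emaud (1981)).

\medskip
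\pf Take $\CA=\CC$. The functions $a,u,b$ are unchanged when $\lambda_0$ is rescaled. They are thus smooth functions of the $p_{lk}(t)$ alone, and so are Lipschitz in $t$.

\smallskip
{\em Step 1: The alternatives.} Let $\pi_{lv}(t)$ be the mean rate of moves from $l$ to $v$ along one path. Then
\begin{equation}
\label{balance}
\dot p_{l\cdot}=\sum_{l'}\pi_{l'l}-\sum_v\pi_{lv}-\sum_k\lambda_kp_{lk}.
\end{equation}
Conversely, take a solution with the same $p_{l\cdot}(0)$, with $p$ positive and Lipschitz and $\pi$ bounded and nonnegative. It belongs to a Markov law, by the remark after Lemma \ref{filter} with $f=p_{lk}/p_{l\cdot}$ and $\gamma=\pi_{lv}/p_{l\cdot}$.

Obtain laws $P^1_\epsilon$ and $P^2_\epsilon$ from the true law of a path by multiplying the failure rates by $e^{\epsilon(\alpha_k-a)}$ and by $e^{\epsilon u_{lk}}$ respectively. Both families have bounded scores, and the first obeys (\ref{cox}). Write $\partial_1$ and $\partial_2$ for derivatives along them at $\epsilon=0$, and put
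$$
p^*_{lk}=(\partial_2-\partial_1)p_{lk}-b_{lk}p_{lk},\qquad \pi^*_{lv}=(\partial_2-\partial_1)\pi_{lv}.
$$
Differentiate the versions of (\ref{balance}) for the two families and subtract. Since $u_{lk}=\alpha_k-a-b_{lk}$ and $\sum_kb_{lk}p_{lk}=0$, the pair $(p^*,\pi^*)$ solves (\ref{balance}). As the scores are bounded, $p^*$ is Lipschitz and $\pi^*=O(\pi)$. So for large $K$ the solutions $(p,\pi)\pm(p^*,\pi^*)/K$ belong to Markov laws. Multiply their failure rates by $e^{\epsilon(\alpha_k-a)}$ to obtain $P_\epsilon^\pm$, and let
$$
P_\epsilon=(1-K|\epsilon|)P^1_\epsilon+K|\epsilon|P_\epsilon^{\,{\rm sign}\,\epsilon}.
$$

The intensities of a mixture are conditional averages of those of its components. Hence $P_\epsilon$ satisfies Conditions \ref{dyn} and \ref{iid}, with rate ratio $\phi_0e^\epsilon$, and the law of $V(0)$ is unchanged. Up to $O(\epsilon^2)$, its cell probabilities and mean rates of moves are
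\begin{equation}
\label{shift}
p_{lk}+\epsilon(\partial_2p_{lk}-b_{lk}p_{lk})\qquad\mbox{and}\qquad\pi_{lv}+\epsilon\,\partial_2\pi_{lv}.
\end{equation}
Fix $\vartheta$, and let the paths be i.i.d.\ from $P_\epsilon$ with $\epsilon=\vartheta/\sqrt n$.

\smallskip
{\em Step 2: A Gaussian limit.} Let $n\pi_{n,e}(t)$ be the $\CF_t$ intensity of $N_e$, and $\pi_e(t)$ the limit of $\pi_{n,e}(t)$. For a list,
\begin{equation}
\label{pie}
\pi_e=\lambda_{k_0}p_{l_0k_0}\,Q_e\big((p_{l\cdot})_l\big)\prod_{i\ge1}p_{l_ik_i}/p_{l_i\cdot}.
\end{equation}
We omit the times at which a type cannot occur; at all others $\pi_e\ge c$. Define vectors indexed by $e$,
$$
A_n(t)=n^{-1/2}\Big(N(t)-n\int_0^t\pi\Big),\qquad G_n=\sqrt n(\pi_n-\pi),\qquad B_n(t)=A_n(t)-\int_0^tG_n ,
$$
so that $B_n$ is a martingale. Let $A_n^0$ be the vector of initial stratum sizes, centered and divided by $\sqrt n$. Write $\partial$ for the derivative along $P_\epsilon$. By the delta method,
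\begin{equation}
\label{Gn}
G_n(t)=\vartheta\,\partial\pi(t)+n^{-1/2}\sum_i(\psi_{i,t}-E\psi_{i,t})+o_p(1),
\end{equation}
for each $t$ and in $L^2(dt)$, where $\psi_{i,t}$ is a bounded function of the path of $i$ before $t$.

Represent each $\psi_{i,t}-E\psi_{i,t}$ by the martingale of its conditional expectations along the path. It becomes an initial term plus a compensated sum of bounded terms at the jumps before $t$. Since $P_\epsilon\to P_0$ in total variation, these terms may be computed under $P_0$, with a total error $o_p(1)$ after centering. Split each initial term into its conditional mean given $V_i(0)$ and a remainder. Split each term at a jump of $N_e$ into its conditional mean given the past and the type $e$, and a remainder. Let $\sqrt n\,\Xi_n(t)$ collect all the remainders, together with the compensated terms at changes of exposure alone. The conditional means converge by the law of large numbers, so
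\begin{equation}
\label{volterra}
G_n(t)=\vartheta\,\partial\pi(t)+\Gamma^0(t)A_n^0+\int_0^t\Gamma(t,t')\,dB_n(t')+\Xi_n(t)+o_p(1),
\end{equation}
for bounded nonrandom matrices $\Gamma^0$ and $\Gamma$.

By Rebolledo's theorem and the central limit theorem for the initial terms, $(A_n^0,A_n,B_n,G_n,\Xi_n)$ converges in finite dimensional distributions to a Gaussian family whose covariances do not depend on $\vartheta$. Write ${\bf A}=(A^0,A)$. Since $dB=dA-G\,dt$, the limit of (\ref{volterra}) is a linear Volterra equation for $G$ with a bounded kernel. Solving it shows that $G$ and $B$ are functions of $({\bf A},\Xi)$.

\smallskip
{\em Step 3: The law of ${\bf A}$.} Put $\zeta_e=u_{l_0k_0}-\sum_{i\ge1}b_{l_ik_i}$ for a list and $\zeta_e=0$ for a move. By (\ref{shift}) and (\ref{pie}),
$$
\partial\pi_e=\zeta_e\pi_e+\partial_2\pi_e ,
$$
where for a list $\partial_2$ acts in (\ref{pie}) on the $p_{lk}$ only. The statistic $S_n=\sum_e\int\zeta_edN_e-\sum_l\int\kappa_ln_l\,dt$ is linear in the unlinked data, and $\sum_e\zeta_e\pi_e=\sum_l\kappa_lp_{l\cdot}=0$. So $S_n/\sqrt n$ converges to a linear functional $S$ of ${\bf A}$.

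We compute covariances at $\vartheta=0$. There Lemma \ref{obs} gives $S=\sum_e\int\zeta_e\,dB_e$, with variance $I_\CC$. The covariance of $S$ with $B_e(t)$ is $\int_0^t\zeta_e\pi_e$. Its covariance with $G_e(t)$ is $\partial_2\pi_e(t)$, by (\ref{Gn}), because the compensated case terms form the score of $P^2_\epsilon$ and the control terms are asymptotically centered given the case. Therefore
$$
E_\vartheta A_e(t)=\vartheta\int_0^t\partial\pi_e=\vartheta\,{\rm Cov}(A_e(t),S).
$$
For $A^0$ the mean and the covariance with $S$ both vanish. By the Cameron-Martin formula, the law of ${\bf A}$ under $\vartheta$ has density $\exp(\vartheta S-\vartheta^2I_\CC/2)$ with respect to its law under $0$.

\smallskip
{\em Step 4: Arbitrary statistics.} Define a reference law $\bar P_n$ as follows. First generate the $V_i(0)$, and independently of them the $N_e$ as independent Poisson processes with rates $n\pi_e$. Then fill in the cohort forward in time. Use the $P_\epsilon$ conditional laws for the initial exposures and for the details of each event given its type, and the $P_\epsilon$ intensities for changes of exposure alone. Stop filling in if a cell falls below $cn$ members. Under $\bar P_n$ the law of the unlinked data does not depend on $\vartheta$.

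Unless the construction stops, the log likelihood ratio of $\bar P_n$ to the actual law is
\begin{multline*}
\sum_e\Big\{\int\log\frac{\pi_e}{\pi_{n,e}}\,dN_e+n\int(\pi_{n,e}-\pi_e)\,dt\Big\}\\
=-\sum_e\Big\{\int\frac{G_{n,e}}{\pi_e}\,dB_{n,e}+\frac12\int\frac{G_{n,e}^2}{\pi_e}\,dt\Big\}+o_p(1).
\end{multline*}
Replace $G_{n,e}/\pi_e$, on each interval of a fixed grid, by its average over the preceding interval. The right side becomes a polynomial in finitely many jointly Gaussian limits. By (\ref{Gn}), the limiting mean square error of the replacement is that for a single bounded process, and tends to zero with the mesh. So the likelihood ratio converges, jointly with the variables of Step 2, to the stochastic exponential $L$ of $-\sum_e\int(G_e/\pi_e)dB_e$.

The limit $L$ is a positive function of $({\bf A},\Xi)$. As $G$ is Gaussian with bounded mean and variance, $E\exp(\frac12\sum_e\int G_e^2/\pi_e)$ is finite over all sufficiently short intervals. Novikov's criterion (Karatzas and Shreve (1991), Corollary 3.5.14) gives $EL=1$. The actual and reference laws are thus mutually contiguous.

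Under $\bar P_n$, the sums that make up $\Xi_n(t)$ remain martingales when all the unlinked data are revealed at time zero. Their jumps are $O(n^{-1/2})$, and by contiguity their optional covariations still converge to constants. Applying Rebolledo's theorem conditionally, the finite dimensional laws of $\Xi_n$ given the unlinked data converge in $\bar P_n$ probability to fixed Gaussian laws.

Now let $|\chi_n|\le1$ be any functions of the unlinked data. Pass to a subsequence along which $\chi_n$ converges in law to some $\chi$, jointly with a countable generating set of the variables above, both for $\vartheta$ and for $0$. In the limit the reference law has density $L$, and under it $\Xi$ is independent of $(\chi,{\bf A})$. Since $L$ is a positive function of $({\bf A},\Xi)$,
$$
E_\vartheta[\chi\,|\,{\bf A},\Xi]=\bar E[\chi\,|\,{\bf A},\Xi]=\bar E[\chi\,|\,{\bf A}].
$$
The right side is the same function of ${\bf A}$ for $\vartheta$ as for $0$. By Step 3, then,
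$$
E_\vartheta\chi=E_0\big[\chi\exp(\vartheta S-\vartheta^2I_\CC/2)\big].
$$

Truncate $\exp(\vartheta S_n/\sqrt n-\vartheta^2I_\CC/2)$ at a level growing so slowly that it is uniformly integrable. As the $\chi_n$ were arbitrary, the last display shows that its $L^1$ distance from the likelihood ratio of the unlinked data tends to zero. This is (\ref{lan}), with $X_n(\vartheta)=\vartheta S_n/\sqrt n$ and $I=I_\CC$. Regularity follows as in Theorem \ref{linked}. \qed

\section{Examples}
\label{examples}

In this section the cohort satisfies Conditions \ref{dyn} and \ref{iid}(i),(ii). Write $p=p_{\cdot\cdot}$, $q_l=p_{l\cdot}/p$ and $f_k=p_{\cdot k}/p$. The mean failure rates in stratum $l$ and among all those at risk are $\bar\lambda_l=\sum_k\lambda_kp_{lk}/p_{l\cdot}$ and $\bar\lambda=\sum_lq_l\bar\lambda_l$.

Condition \ref{iid}(iii) holds for Design 1 with $Q_e=\prod_{i\ge1}q_{l_i}$. It holds for Designs 2 and 3 with $Q_e=1$, when the strata are visited in a fixed order. So Theorems \ref{normal}, \ref{linked} and \ref{unlinked} all apply. They also apply to random sampling continued until a quota of exposed controls or a fixed cap is reached, for which $Q_e$ is as in Design 1.

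\begin{proposition}
For Designs 1--3 the inequalities (\ref{chain}) hold, whatever weights are used in the estimator of GL. The middle one is strict if $\phi_0\ne1$.
\end{proposition}

\pf Let $\bar Z$ be the $E_t$ conditional mean of $Z_{\rm case}$ given the unordered sampled set. The partial likelihood score for $\log\phi$ is $\sum_t(Z_{\rm case}-\bar Z)$. If $I_{\rm PL}$ is the limit of its variance divided by $n$, then $\sigma^2_{\rm MPLE}=\phi_0^2/I_{\rm PL}$ (Borgan, Goldstein and Langholz (1995)).

In the notation of GL, their Theorem 3.2 gives $\sigma^2_{\rm GL}=v^2/\gamma^2$, where $v^2$ is the limiting variance of $n^{-1/2}\sum c_{jk}\beta_{jk}G_{jk}(\phi_0)$ and $\gamma=\sum c_{jk}\beta_{jk}^2$. The jumps of $G_{jk}(\phi_0)$ are centered given the sampled set, so its covariation with the score is
$$
(\alpha_j-\alpha_k)\phi_0^{\alpha_j+\alpha_k}\int_0^\tau H_{jk}\lambda_0\,dt=-n\phi_0\beta_{jk}+o_p(n).
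$$
The Cauchy-Schwarz inequality gives $\phi_0^2\gamma^2\le v^2I_{\rm PL}$, which is the first inequality.

For the second take $\CA=\CC$. Then $\zeta_t=Z_{\rm case}-a-\sum b_i$, where the sum is over the whole sampled set and so does not depend on which member is the case. Conditioning on the set gives
$$
I_\CC-I_{\rm PL}=\int_0^\tau\sum_{{\rm lists}\ e}\pi_e\Big(\bar Z_e-a-\sum_{i\ge0}b_{l_ik_i}\Big)^2dt .
$$
Here $\bar Z_e$ is the mean of the $\alpha_{k_i}$ with weights $w_i\phi_0^{\alpha_{k_i}}$, where $w_i=1$ in Designs 1 and 2 and $w_i=q_{l_i}/m_{l_i}$ in Design 3.

If the difference vanishes, then for almost every $t$ the mean $\bar Z_e$ is an additive function of the exposures when the strata are held fixed. Give the case level $0$ or $1$, and give all the controls a common level $0$ or $1$. With $w=w_0/\sum_iw_i\in(0,1)$ and $r=\phi_0^{\alpha_1}$, additivity over these four lists requires
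$$
\frac{wr}{wr+1-w}+\frac{(1-w)r}{(1-w)r+w}=1 .
$$
The left side is strictly increasing in $r$ and equals one at $r=1$. Hence $\phi_0=1$.

For the last inequality, (\ref{normaleq}) gives $I_\CH-I_\CC=\|(u^\CH-u^\CC,b^\CH-b^\CC)\|^2$. If this vanishes, then for almost every $t$ we have $\sum_jf_j(t,H)b^\CC_{lj}=0$ almost surely on $\{V(t)=l\}$. For any $k$ and $\delta>0$ there is positive probability that the subject is in stratum $l$ and that its last observed event is a measurement of level $k$ after $t-\delta$. On that event $f_k(t,H)\ge e^{-K\delta}$, by admissibility. Letting $\delta\to0$ gives $b^\CC_{lk}=0$ for all $k$. By (\ref{ident}), $\lambda_k(\alpha_k-a)$ is then the same for all $k$, which is impossible since $\alpha_0<a<\alpha_\eta$. \qed

\medskip
It remains to identify $\mu_l$ for each design. We write $J_{\rm PL}$ for the integrand of $I_{\rm PL}$. At the null, (\ref{J}) reduces to
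\begin{equation}
\label{null}
J=\lambda_0\Big\{p\,\Var(Z\,|\,Y=1)-E\Big[\frac{Y\lambda_0}{\lambda_0+\mu_C}\Var(Z\,|\,\mbox{class})\Big]\Big\}.
\end{equation}

\setcounter{design}{0}
\begin{design}
\rm Simple Random Sampling. Here $\mu_l=(m-1)\bar\lambda$. With a single stratum the second term of (\ref{J}) vanishes, and $I_\CC$ is the quantity $\Sigma$ in (3.5) of Chen (2004). By Theorem \ref{unlinked}, Chen's variance cannot be improved with unlinked data. By (\ref{chain}), it can always be improved with linked data.

For a single stratum and an exposure with values $0$ and $1$, put $\bar r=f_0+\phi_0f_1$. Then
$$
J_\CC=\lambda_0p\,\frac{(m-1)\phi_0f_0f_1}{(m-1)\bar r+\phi_0/\bar r},
\qquad\mbox{and for $m=2$,}\qquad
\frac{J_\CC}{J_{\rm PL}}=\frac{1+\phi_0}{\bar r+\phi_0/\bar r}.
$$
When $f_1=0.2$ the ratio is $1.22$ at $\phi_0=4$ and $17/8$ at $\phi_0=16$. Its maximum over $f_1$ is $(1+\phi_0)/(2\sqrt{\phi_0})$, which is unbounded.

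To see the effect of linking, take a single stratum, $\phi_0=1$, no censoring, and exposures that happen never to change. A subject at risk at $t$ is still unmeasured with probability $\exp\{-(m-1)\int_0^t\lambda_0\}$. With $\Lambda=\int_0^\tau\lambda_0$, formula (\ref{null}) gives
$$
I_\CH=\Var(Z)\Big\{1-e^{-\Lambda}-\frac{1-e^{-m\Lambda}}{m^2}\Big\}.
$$
The efficiency relative to the full cohort rises from $1-1/m$ for a rare disease to $1-1/m^2$ as $\Lambda\to\infty$. That of the MPLE stays at $1-1/m$.
\end{design}

\begin{design}
\rm Matching. Here $\mu_l=(m_l-1)\bar\lambda_l$. At the null, with variances taken among those at risk,
$$
J_\CC-J_{\rm PL}=\lambda_0p\,\Var\big(E[Z\,|\,C]\big),
$$
so the comparisons between strata, which a matched analysis discards, are recovered. This gain relies on the baseline hazard in (\ref{cox}) being common to all strata.
\end{design}

\begin{design}
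\rm Counter Matching. Here $\mu_l=m_l\bar\lambda/q_l-\bar\lambda_l$. At the null,
$$
J_\CC=\lambda_0p\Big\{\Var(Z)-\sum_l\frac{q_l^2}{m_l}\Var(Z\,|\,C=l)\Big\}.
$$
For a binary exposure this is the integrand that GL obtain for their estimator and the MPLE. Both are therefore efficient for unlinked data at $\phi_0=1$, and by (\ref{chain}) at no other value. As an illustration take $m_0=m_1=1$, $f_1=0.2$, $\phi_0=4$, and a surrogate with sensitivity and specificity $0.7$. Formula (\ref{J}) then gives $J_\CC/J_{\rm PL}=1.13$.
\end{design}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Andersen, P. K., Borgan, \O., Gill, R. D. and Keiding, N. (1993). {\em Statistical Models Based on Counting Processes}. Springer.
\item Borgan, \O., Goldstein, L. and Langholz, B. (1995). Methods for the analysis of sampled cohort data in the Cox proportional hazards model. {\em Ann. Statist.} {\bf 23}, 1749--1778.
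\item Br\'emaud, P. (1981). {\em Point Processes and Queues: Martingale Dynamics}. Springer.
\item Breslow, N., McNeney, B. and Wellner, J. A. (2003). Large sample theory for semiparametric regression models with two-phase, outcome dependent sampling. {\em Ann. Statist.} {\bf 31}, 1110--1139.
\item Chen, K. (2001). Generalized case-cohort sampling. {\em J. Roy. Statist. Soc. B} {\bf 63}, 791--809.
\item Chen, K. (2004). Statistical estimation in the proportional hazards model with risk set sampling. {\em Ann. Statist.} {\bf 32}, 1513--1532.
\item Goldstein, L. and Langholz, B. (2006). Cohort sampling schemes for the Mantel-Haenszel estimator: Extensions to multilevel covariates, stratified models, and robust variance estimators. arXiv preprint, whose numbering we follow. Journal version: {\em Scand. J. Statist.} {\bf 34} (2007), 137--154.
\item Goldstein, L. and Zhang, H. (2009). Efficiency of the maximum partial likelihood estimator for nested case control sampling. {\em Bernoulli} {\bf 15}, 569--597.
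\item Karatzas, I. and Shreve, S. E. (1991). {\em Brownian Motion and Stochastic Calculus}, 2nd ed. Springer.
\item Liu, M., Lu, W. and Tseng, C.-H. (2010). Cox regression in nested case-control studies with auxiliary covariates. {\em Biometrics} {\bf 66}, 374--381.
\item Mantel, N. and Haenszel, W. (1959). Statistical aspects of the analysis of data from retrospective studies of disease. {\em J. Natl. Cancer Inst.} {\bf 22}, 719--748.
\item Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. {\em J. Amer. Statist. Assoc.} {\bf 89}, 846--866.
\item Scheike, T. H. and Juul, A. (2004). Maximum likelihood estimation for Cox's regression model under nested case-control sampling. {\em Biostatistics} {\bf 5}, 193--206.
\item Scott, A. J. and Wild, C. J. (1997). Fitting regression models to case-control data by maximum likelihood. {\em Biometrika} {\bf 84}, 57--71.
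\item van der Vaart, A. W. and Wellner, J. A. (1996). {\em Weak Convergence and Empirical Processes}. Springer.
\end{list}

\end{document}
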